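\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{prevproof}[2]{\noindent{\bf Proof (#1~\ref{#2}):}}{$\blacksquare$\vskip\belowdisplayskip}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\tmin}{\underline{\tau}}
\newcommand{\tmax}{\overline{\tau}}
\newcommand{\pmax}{\overline{\varphi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Recovering the species tree from sequences\\ at any rate of lateral gene transfer:\\ A sharp phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lateral gene transfer (LGT) gives each gene of a microbial genome a history of its own. The known bounds on the data needed to recover a species phylogeny despite LGT rely on accurate gene trees or gene distances, and obtain them from genes whose length grows polynomially with the number $n$ of species. Real genes are short. Here we determine how much raw sequence data is needed, at every transfer rate, under the standard model of random LGT with a molecular clock. Let $\lambda$ be the transfer rate, $\mu$ the relaxation rate of the substitution process, $\tmax$ the maximum branch length, and $\kappa=2(\lambda+\mu)\tmax/\ln 2-1$. We give a polynomial-time algorithm that recovers the phylogeny from $O(\log n)$ genes if $\kappa<0$, from $O(\log^3 n)$ genes if $\kappa=0$, and from $O(n^{2\kappa})$ genes if $\kappa>0$. It estimates no gene tree, and each gene may consist of a single site. For two-state single-site genes, all three bounds are optimal up to constant factors. The algorithm tolerates extinct donors, missing data, incomplete lineage sorting and, below the threshold, highways of gene sharing. Finally we show that longer genes can at most double the critical transfer rate, and that without a clock the law of a single site need not identify the tree.
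\end{abstract}

\section{Introduction}\label{sec:intro}

Phylogenomic studies combine many genes to infer the history of a group of species. In prokaryotes the genes disagree with one another, in large part because of lateral gene transfer (LGT), the passage of genetic material between coexisting lineages. The disagreement is strong enough that the existence of a recoverable species tree has been disputed~\cite{DB07,GD08}.

Roch and Snir~\cite{RS12} made this a mathematical question. Under a model of randomly placed transfers~\cite{Gal07,LRH07}, they recovered a phylogeny on $n$ species from $O(\log n)$ gene trees when the transfer rate is $O(1/\log n)$. Daskalakis and Roch~\cite{DR15} raised the rate to a small constant, and showed that polynomially many genes can be necessary when the rate is a large constant. Steel et al.~\cite{SLHS13} showed that a majority vote on triples of species can be inconsistent.

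Gene trees, however, are not observed. They are estimated from sequences, and the sequence-level guarantee in~\cite{RS12} asks for polynomially many sites \emph{in each gene}. Sequencing more of a genome yields more genes, but not longer ones. In the related setting of the coalescent, bounded gene length is known to make standard methods inconsistent~\cite{RNW19}. We therefore ask:
\begin{enumerate}
\item Can the species phylogeny be recovered from genes of bounded length, and up to what rate of transfer?
\item How many genes does this take?
\end{enumerate}
Little is known even about the first question. Kubatko, Linz and Wicke~\cite{KLW26} recently analyzed site patterns under the standard LGT model with a clock, for two and three species. Olds and Sullivant~\cite{OS26} proved generic identifiability from site patterns for any number of species, when transfers are confined to sibling lineages. Neither work bounds the amount of data required.

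In this paper we answer both questions under the standard model with a clock. No finite transfer rate erases the phylogeny, even if each gene has one site. The number of genes required undergoes a phase transition from logarithmic to polynomial in $n$, and for single-site genes we find its exact order below, at, and above the critical point. The transition occurs when
\[
2\,(\text{transfer rate}+\text{relaxation rate of substitutions})=\text{diversification rate}.
\]
Below it, $O(\log n)$ \emph{sites in total} suffice, although every gene undergoes a number of transfers linear in $n$.

Without LGT, such a transition was established by Mossel~\cite{Mos04} and by Daskalakis, Mossel and Roch~\cite{DMR11}, at the Kesten--Stigum bound~\cite{KS66,EKPS00}. Those proofs use the fact that disjoint clades evolve independently given their ancestral states. Transfers destroy this property. We use instead a decomposition of the data into orthogonal martingales, one for each branch, plus a term that is common to all species and can be cancelled. For the lower bound we show that a clade in a much larger tree experiences transfers as if they were substitutions.

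Several of our ingredients come from earlier work. Averaging over reconstructed clades with weights that halve at each branching is the idea of Roch~\cite{Roc10}, and we select cherries by a four-point score in the manner of Buneman~\cite{Bun71}. The recursion in Lemma~\ref{lem:quartet} is of a type familiar from broadcasting on trees~\cite{EKPS00,PP10}. Dasarathy, Nowak and Roch~\cite{DNR15} showed that genome-wide distances are consistent under the coalescent without LGT. Linear equations for quantitative traits with migration between lineages are studied in~\cite{BGKL16}.

Our assumptions differ from those of~\cite{RS12,DR15}. We need much less data, but those papers allow branch-specific rates. We assume a clock, and a transfer rate that is the same for all coexisting recipients. We prove that the clock cannot simply be dropped.

Section~\ref{sec:results} describes the model and states the main results, which are proved in Section~\ref{sec:analysis}. Section~\ref{sec:highways} adds highways of gene sharing and incomplete lineage sorting. Section~\ref{sec:length} examines the roles of gene length and of the clock.

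\section{Model and Main Results}\label{sec:results}

\paragraph{Notation} The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the model constants $Q,p,\lambda,\tmin,\tmax$ introduced below, unless we say otherwise. We write $\KL$ for relative entropy. A \emph{contrast} is a vector $f\in\mathbb{R}^n$ with $\sum_a f_a=0$.

\subsection{Stochastic Model of LGT}

\paragraph{Species phylogeny} Time runs forward and the present is time $0$. The \emph{age} of a point at time $t$ is $-t$.

\begin{definition}[Phylogeny]
A \emph{species phylogeny} $T_s$ is a finite rooted binary tree whose edges have positive durations. It has $n\ge4$ leaves at time $0$, labelled by $[n]$. Its other leaves, if any, are \emph{ghosts}: species that are extinct or are never sampled. We write $\xcal_t$ for the set of lineages of $T_s$ alive at time $t$. The \emph{extant phylogeny} $T^+$ is the restriction of $T_s$ to $[n]$, rooted at the most recent common ancestor of $[n]$, with the other vertices of degree $2$ suppressed. Its unrooted topology is $\tcal^+$.
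\end{definition}
For a vertex $z$ of $T^+$, let $h_z$ be its age and $L_z$ the set of leaves below it. For an edge $e$ of $T^+$, the symbols $h_e$ and $L_e$ refer to the lower end of $e$, and $\tau(e)$ is the duration of $e$.

\paragraph{Transfers and sequences} Genes evolve independently of each other, as follows.

\begin{definition}[Random LGT]\label{def:lgt}
Every lineage carries one copy of the gene and passes it to both daughters at a speciation. Each lineage receives transfers according to an independent Poisson process of bounded rate $\lambda(t)\ge0$. The donor of a transfer at time $t$ is drawn from a distribution $\pi_t$ on $\xcal_t$, and its copy replaces that of the recipient. (Nothing happens if the two coincide.) The lines of descent of the copies in $[n]$ form the \emph{gene tree}. Each species in $[n]$ is then sampled for this gene independently with probability $p\in(0,1]$.
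\end{definition}

\begin{remark}[Donors]
A constant rate with uniform donors is the model of~\cite{RS12} with $R=+\infty$ and equal rates on all edges. The standard model of~\cite{LRH07,KLW26}, in which a lineage cannot be its own donor, is obtained by multiplying the rate by $|\xcal_t|/(|\xcal_t|-1)$. In our positive results $\pi_t$ is unknown, arbitrary, and may differ between genes. It does not depend on the recipient.
\end{remark}

\begin{definition}[Sequences]\label{def:seq}
Gene $i$ has $k_i\ge1$ sites. Given the gene tree, they evolve independently according to an irreducible reversible rate matrix $Q$ on a finite alphabet, started from its stationary law $\varpi$. The same $Q$ applies throughout the tree (a \emph{molecular clock}). Let $-\mu$ be the largest nonzero eigenvalue of $Q$. Let $\varphi$ satisfy $Q\varphi=-\mu\varphi$ and $\sum_\sigma\varpi(\sigma)\varphi(\sigma)^2=1$, and set $\pmax=\max|\varphi|$.
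\end{definition}
In the two-state symmetric (CFN) model the states are $\pm1$, they flip at rate $\mu/2$, and $\varphi$ is the identity.

\subsection{Recovering the phylogeny from sequences: Main results}

\paragraph{Problem statement} We observe the aligned sequences of $N$ genes at the sampled species, and must output $\tcal^+$. No gene tree is given.

\paragraph{Bounded-rates model} The following is the analog for our setting of the model of the same name in~\cite{RS12,DR15}.

\begin{definition}[Bounded-rates model]
Fix constants $0<\tmin\le\tmax$ and $\lambda\ge0$. Every edge of $T^+$ satisfies $\tmin\le\tau(e)\le\tmax$. All genes share the matrix $Q$ and a transfer rate $\lambda(t)\le\lambda$. Ghost lineages are unrestricted. We set
\[
\gamma=\lambda+\mu,\qquad \kappa=\frac{2\gamma\tmax}{\ln2}-1,\qquad
\Phi(n)=\begin{cases}\log n&\text{if }\kappa<0,\\ \log^3 n&\text{if }\kappa=0,\\ n^{2\kappa}&\text{if }\kappa>0.\end{cases}
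\]
\end{definition}
The number $(\ln 2)/\tmax$ is the slowest rate of diversification that the model allows. The sign of $\kappa$ compares it with $2(\lambda+\mu)$.

\begin{theorem}[Main result: Bounded-rates model]\label{thm:main}
Under the Bounded-rates model, for any gene lengths $k_i\ge1$ and any $\delta\in(0,1/2]$, the polynomial-time algorithm of Section~\ref{sec:algorithm} returns $\tcal^+$ with probability at least $1-\delta$ provided that
\[
N\ge C\cdot\begin{cases}\log(n/\delta)&\text{if }\kappa<0,\\ \log^2 n\,\log(n/\delta)&\text{if }\kappa=0,\\ n^{2\kappa}\log(1/\delta)&\text{if }\kappa>0.\end{cases}
\]
In particular $O(\Phi(n))$ genes suffice for fixed $\delta$. The only parameter used by the algorithm is $\varphi$.
\end{theorem}

No method does better, in any of the three regimes.

\begin{theorem}[Non-recoverability]\label{thm:lower}
Consider the CFN model with single-site genes, $p=1$, uniform donors and $\lambda(t)\equiv\lambda$. Let $n$ be a large enough power of $2$.
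\begin{enumerate}
\item If $N\le c\,\Phi(n)$, then every estimator fails with probability at least $1/4$ on some phylogeny of the Bounded-rates model.
\item For $\kappa\le0$ the same holds among phylogenies without ghosts. For $\kappa>0$ it holds among such phylogenies with $\Phi(n)$ replaced by $n^{\alpha}$, for a constant $\alpha>0$.
\end{enumerate}
\end{theorem}
In words, the worst-case number of single-site genes is $\Theta(\Phi(n))$. When $2\mu\tmax<\ln 2$, the critical transfer rate is
\[
\lambda_c=\frac{\ln2}{2\tmax}-\mu,
\]
with or without ghosts.

\paragraph{Arbitrary phylogenies} If one does not insist on the optimal number of genes, no assumption on branch lengths is needed and a standard method works. Let $\widehat D(a,b)$ be the average over genes of the fraction of sites at which $a$ and $b$ differ. A gene for which $a$ or $b$ is not sampled contributes $0$.

\begin{theorem}[Arbitrary phylogenies]\label{thm:general}
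Let $T_s$ be any species phylogeny, and let $\lambda(t)$, $\pi_t$ and $Q$ depend on the gene. Then $\E\widehat D$ is a tree metric on $\tcal^+$ with positive edge weights. In particular, the law of one site identifies $\tcal^+$ at every transfer rate.

If the genes share $Q$ and all transfer rates are at most $\lambda$, then neighbor joining applied to $\widehat D$ returns $\tcal^+$ with probability at least $1-\delta$ provided that
\[
N\ge C e^{4(\lambda+\mu)H}\,\tau_*^{-2}\log(n/\delta).
\]
Here $H$ is the age of the root of $T^+$, $\tau_*=\min_e\tau(e)$, and $C$ depends only on $Q$ and $p$.
\end{theorem}
For a Yule tree, with probability tending to $1$, we have $H=O(\log n)$ and $\tau_*\ge n^{-O(1)}$ (see~\cite{RS12}), so this bound is polynomial. The theorem concerns \emph{uncorrected} distances. It is in line with the simulations of Hedge and Wilson~\cite{HW14}, in which bacterial recombination distorted the branch lengths of whole-genome trees but largely spared their topology.

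\paragraph{Further results} Theorem~\ref{thm:main} survives highways of LGT when $\kappa<0$ (Theorem~\ref{thm:highways}) and incomplete lineage sorting for all $\kappa$ (Theorem~\ref{thm:ils}). For $\lambda>2\lambda_c$, polynomially many sites are needed however they are grouped into genes (Theorem~\ref{thm:length}). Without a clock, identifiability from one site fails (Theorem~\ref{thm:clock}).

\section{Probabilistic Analysis}\label{sec:analysis}

A branch of age $h$ leaves a trace of order $e^{-2\gamma h}$ in the correlation between two leaves. Detecting it from individual leaves takes polynomially many genes. We reduce the noise by averaging over clades that have already been reconstructed.

\subsection{Algorithm}\label{sec:algorithm}

For site $j$ of gene $i$, let $Y^{ij}_a$ be the value of $\varphi$ at the state of species $a$, or $0$ if $a$ is not sampled. Define
\[
\widehat K(a,b)=\frac1N\sum_{i=1}^N\frac1{k_i}\sum_{j=1}^{k_i}Y^{ij}_aY^{ij}_b .
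\]
The algorithm, BalancedCherries, is given in Figure~\ref{fig:alg}. It maintains a partition of $[n]$ into clusters, and each cluster $A$ carries a probability vector $\nu_A$ supported on $A$. A direct implementation takes $O(n^2\sum_ik_i+n^5)$ arithmetic operations.

\begin{figure}[!ht]
\framebox{\begin{minipage}{13cm}
{\small\textbf{Algorithm} BalancedCherries\\
\textit{Input:} Alignments of $N$ genes, and the vector $\varphi$;\\
\textit{Output:} An unrooted binary tree on $[n]$;
\begin{itemize}
\item Compute $\widehat K$. Make each leaf $a$ a cluster, carrying the point mass at $a$.
\item While there are at least four clusters:
\begin{itemize}
\item For distinct clusters $A_1,\dots,A_4$ let
\[
\widehat\Delta(A_1,A_2,A_3,A_4)=(\nu_{A_1}-\nu_{A_4})^{\top}\widehat K\,(\nu_{A_2}-\nu_{A_3}).
\]
\item Give $(A_1,A_2)$ the score $\min_{A_3,A_4}\widehat\Delta(A_1,A_2,A_3,A_4)$.
\item Join a pair of highest score at a new vertex. The merged cluster carries $(\nu_{A_1}+\nu_{A_2})/2$.
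\end{itemize}
\item Join the last three clusters at one vertex and output the tree.
\end{itemize}}
\end{minipage}}
\caption{Algorithm BalancedCherries.}\label{fig:alg}
\end{figure}

\subsection{A general formula}

Fix a gene and a site, and follow the site in every lineage of $T_s$. The states $(\sigma_x(t))_{x\in\xcal_t}$ form a Markov jump process. Each coordinate changes according to $Q$, and is overwritten by coordinate $y$ at rate $\lambda(t)\pi_t(y)$. Each $\sigma_x(t)$ has law $\varpi$, because lines of descent are chosen independently of substitutions. Put
\[
Z_x(t)=\varphi(\sigma_x(t)),\qquad G(t)=\exp\Big(-\int_t^0(\lambda(s)+\mu)\,ds\Big).
\]
We abbreviate $Z_a=Z_a(0)$ for $a\in[n]$, and $G_z=G(-h_z)$, $G_e=G(-h_e)$. For $f\in\mathbb R^n$ and an edge $e$ of $T^+$, let $f_e=\sum_{a\in L_e}f_a$. The symbol $\int_e$ denotes integration over the time interval of $e$.

\begin{lemma}[Branch decomposition]\label{lem:decomp}
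There are centered, pairwise uncorrelated random variables $U_e$, indexed by the edges of $T^+$, such that every contrast $f$ satisfies
\begin{equation}\label{eq:decomp}
\sum_af_aZ_a=\sum_ef_eU_e .
\end{equation}
Moreover
\begin{equation}\label{eq:Ue}
w_e:=\E U_e^2\ge2\mu\int_eG(t)^2\,dt,\qquad |U_e|\le3\pmax\,G_e .
\end{equation}
\end{lemma}

\begin{prevproof}{Lemma}{lem:decomp}
Let $\bar Z(t)=\sum_y\pi_t(y)Z_y(t)$. Write $\sigma_e(t)$ and $Z_e(t)$ for the values along the edge $e$, which is a path in $T_s$. Since $Q\varphi=-\mu\varphi$, Dynkin's formula gives
\begin{equation}\label{eq:sde}
dZ_e=\big[-\mu Z_e+\lambda(t)(\bar Z-Z_e)\big]dt+dM_e .
\end{equation}
Here $M_e$ is a martingale with jumps of size at most $2\pmax$, and its predictable quadratic variation grows at rate
\[
q_e(t)=\sum_{\sigma}Q(\sigma_e,\sigma)\big(\varphi(\sigma)-Z_e\big)^2+\lambda(t)\sum_y\pi_t(y)(Z_y-Z_e)^2 .
\]
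By stationarity the first sum has mean $-2\sum_\sigma\varpi(\sigma)\varphi(\sigma)(Q\varphi)(\sigma)=2\mu$. Hence $\E q_e\ge2\mu$. Almost surely no two lineages jump at the same time, so the $M_e$ are orthogonal.

Define $U_e=\int_eG\,dM_e$. These variables are centered and uncorrelated, and $w_e=\int_eG^2\,\E q_e\,dt$. This gives the first bound in~\eqref{eq:Ue}. As $G'=(\lambda(t)+\mu)G$, equation~\eqref{eq:sde} can be rewritten as
\begin{equation}\label{eq:GZ}
d(GZ_e)=\lambda(t)G\bar Z\,dt+G\,dM_e .
\end{equation}
Integrating over $e$ and using $\lambda(t)G\le G'$ gives the second bound in~\eqref{eq:Ue}.

Now integrate~\eqref{eq:GZ} from the root $r$ of $T^+$ down to a leaf $a$. If $Z_r$ is the value at $r$, we get
\[
Z_a=G_rZ_r+\int_{-h_r}^0\lambda(t)G\bar Z\,dt+\sum_{e:\,a\in L_e}U_e .
\]
The first two terms are the same for all $a$, so a contrast cancels them.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:general}
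Consider one site. Let $\varphi_1\equiv1,\varphi_2=\varphi,\varphi_3,\dots$ be an eigenbasis of $Q$, orthonormal for $\varpi$, with eigenvalues $-\mu_j$. Let $W$ be the age at which the lines of descent of $a$ and $b$ meet. By reversibility,
\[
\P[\sigma_a=\sigma_b\,|\,W]=\sum_jc_je^{-2\mu_jW},\qquad \E[\varphi_j(\sigma_a)\varphi_j(\sigma_b)\,|\,W]=e^{-2\mu_jW},
\]
where $c_j=\sum_\sigma\varpi(\sigma)^2\varphi_j(\sigma)^2>0$ and $\sum_jc_j=1$. Therefore
\begin{equation}\label{eq:hamming}
\P[\sigma_a\ne\sigma_b]=\sum_{j\ge2}\frac{c_j}2\,\E\big(\varphi_j(\sigma_a)-\varphi_j(\sigma_b)\big)^2 .
\end{equation}
The proof of Lemma~\ref{lem:decomp} applies to each $\varphi_j$ with $j\ge2$, with $\mu_j$ in place of $\mu$. Take $f$ equal to $1$ at $a$, $-1$ at $b$, and $0$ elsewhere. Then the $j$th expectation in~\eqref{eq:hamming} is the sum of the corresponding weights $w_e$ over the path from $a$ to $b$. Sampling multiplies the result by $p^2$. An average of tree metrics on $\tcal^+$ is again one, which proves the first claim.

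Under the extra assumptions, the term $j=2$ shows that all edge weights of $\E\widehat D$ are at least $w_*=p^2c_2\mu\tau_*e^{-2(\lambda+\mu)H}$. Neighbor joining is correct whenever its input is entrywise within less than half the smallest edge weight of a tree metric on a binary tree~\cite{Att99}. By Hoeffding's inequality this condition fails with probability at most $n^2\exp(-Nw_*^2/2)$.
\end{prevproof}

\subsection{Bounded-rates model}

From now on, the variance proxy of a vector $f\in\mathbb R^n$ is the positive semidefinite quadratic form
\[
V(f)=\sum_ef_e^2\,G_e^2 .
\]
It is the same for all genes. The weights $w_e$ may vary between genes, and we let $\bar w_e$ be their average. By~\eqref{eq:Ue} there is a constant $c_1>0$ with
\begin{equation}\label{eq:signal}
p^2\bar w_e\ge c_1G_e^2\qquad\text{for all }e .
\end{equation}

The martingales $M_e$ are driven by Poisson jumps, and the usual bounds for such martingales do not give Gaussian tails. The deterministic bound in~\eqref{eq:Ue} supplies them.

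\begin{lemma}[Concentration]\label{lem:conc}
For any site and any contrast $f$, the variable $F_f=\sum_af_aY_a$ satisfies
\begin{equation}\label{eq:mgf}
\E e^{sF_f}\le e^{Cs^2V(f)}\qquad\text{for all }s\in\mathbb R .
\end{equation}
If $f,f'$ are contrasts with disjoint supports and $0<\eps\le1$, then
\[
\P\Big[\big|f^\top\widehat Kf'-p^2\sum_e\bar w_ef_ef'_e\big|>\eps\sqrt{V(f)V(f')}\Big]\le2e^{-c\eps^2N}.
\]
\end{lemma}

\begin{prevproof}{Lemma}{lem:conc}
By~\eqref{eq:decomp},
\begin{equation}\label{eq:F}
F_f=p\sum_ef_eU_e+\sum_af_a(Y_a-pZ_a).
\end{equation}
Given the whole process $Z$, the terms of the second sum are independent, centered, and bounded by $2\pmax|f_a|$. The pendant edges alone contribute $\sum_af_a^2$ to $V(f)$. So Hoeffding's lemma bounds the conditional moment generating function of the second sum by $e^{Cs^2V(f)}$.

It remains to bound $\E\exp(s\sum_ef_eU_e)$. Call $e$ \emph{heavy} if $|sf_e|G_e>1$. By~\eqref{eq:Ue}, the heavy edges always contribute at most
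\[
3\pmax\sum_{e\text{ heavy}}|sf_e|G_e\le3\pmax s^2V(f)
\]
to the exponent. The contribution of the remaining edges is the terminal value of a martingale $X$ started at $0$. Its jumps are at most $J=2\pmax$ in absolute value. Since $q_e\le C$ and $\int_eG^2\le\tmax G_e^2$, it has $\langle X\rangle\le Cs^2V(f)$. For any martingale with jumps bounded by $J$, the process $\exp(X-c_J\langle X\rangle)$ with $c_J=(e^J-1-J)/J^2$ is a supermartingale (see e.g.~\cite{vdG95}). Hence $\E e^X\le e^{Cs^2V(f)}$, and~\eqref{eq:mgf} follows.

For the second claim, $f^\top\widehat Kf'$ is the average over genes of the average over sites of $F_fF_{f'}$. Because the supports are disjoint, $\E F_fF_{f'}=p^2\sum_ew_ef_ef_e'$. A product of two sub-Gaussian variables is sub-exponential, and here its norm is at most $C\sqrt{V(f)V(f')}$ \cite[Section~2.7]{Ver18}. By the triangle inequality for this norm, the same bound holds for the average over the sites of one gene, however they depend on each other. The genes are independent, so Bernstein's inequality \cite[Section~2.8]{Ver18} gives the result.
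\end{prevproof}

For a vertex $z$ of $T^+$, let $\beta_z$ be the probability vector on $L_z$ that gives mass $2^{-j}$ to a leaf $j$ edges below $z$. For $h>0$ at most the age of the root, the \emph{frontier} $\fcal_h$ is the set of vertices of age less than $h$ whose parent has age at least $h$. The sets $L_z$, $z\in\fcal_h$, partition $[n]$. Let $n_h=|\fcal_h|$, and define
\[
\Psi(h)=\begin{cases}1&\text{if }\kappa<0,\\ 1+h&\text{if }\kappa=0,\\ 2^{\kappa h/\tmax}&\text{if }\kappa>0.\end{cases}
\]

\begin{lemma}[Bound on the variance proxy]\label{lem:var}
There is a constant $C_1$ such that $V(\beta_z-\beta_{z'})\le C_1\Psi(h)G(-h)^2$ for all $z,z'\in\fcal_h$. Moreover $2^{h/\tmax}\le2n/n_h$.
\end{lemma}

\begin{prevproof}{Lemma}{lem:var}
The edges above $z$ have $(\beta_z)_e=1$. Going up each of them multiplies $G$ by at most $e^{-\mu\tmin}$, so they contribute at most $CG_z^2$ to $V(\beta_z)$.

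At most $2^j$ edges have their lower end $j$ edges below $z$, and each has $(\beta_z)_e=2^{-j}$. With $j_0=h_z/\tmax$, such an edge has $h_z-h_e\le\tmax\min(j,j_0)$. Since $e^{2\gamma\tmax}=2^{\kappa+1}$, the edges below $z$ contribute at most
\[
G_z^2\sum_{j\ge1}2^{-j}\,2^{(\kappa+1)\min(j,j_0)}\le G_z^2\Big(\sum_{1\le j\le j_0}2^{\kappa j}+2\cdot2^{\kappa j_0}\Big)\le C\Psi(h_z)G_z^2 .
\]
All other edges have $(\beta_z)_e=0$. If $z\in\fcal_h$ then $h-\tmax\le h_z<h$, so $G_z\le e^{\gamma\tmax}G(-h)$ and $\Psi(h_z)\le\Psi(h)$. The first claim follows from $V(\beta_z-\beta_{z'})\le2V(\beta_z)+2V(\beta_{z'})$.

Every path from $z$ down to a leaf has at least $h_z/\tmax$ edges, so $|L_z|\ge2^{h/\tmax-1}$. Summing over $\fcal_h$ gives the second claim.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:main}
We define a good event that does not depend on the run of the algorithm, and then show that the algorithm succeeds on it.

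\emph{The good event.} Let $\ecal$ be the following event. For every age $h$ of an internal vertex and all distinct $z_1,\dots,z_4\in\fcal_h$, the contrasts $f=\beta_{z_1}-\beta_{z_4}$ and $f'=\beta_{z_2}-\beta_{z_3}$ satisfy
\begin{equation}\label{eq:good}
\Big|f^\top\widehat Kf'-p^2\sum_e\bar w_ef_ef'_e\Big|\le\frac{c_1}3G(-h)^2 .
\end{equation}
Apply Lemmas~\ref{lem:conc} and~\ref{lem:var} with $\eps=c/\Psi(h)$. This gives
\[
\P[\ecal^c]\le\sum_{h:\,n_h\ge4}2n_h^4\exp\big(-cN/\Psi(h)^2\big).
\]
Distinct ages in this sum have distinct values of $n_h$. Hence $\P[\ecal^c]\le\delta$ as soon as $N\ge C\Psi(h)^2\log(n_h/\delta)$ for each of them. Now use $2^{h/\tmax}\le2n/n_h$. For $\kappa<0$ we have $\Psi=1$. For $\kappa=0$ we have $\Psi(h)\le C\log n$. For $\kappa>0$,
\[
\Psi(h)^2\log(n_h/\delta)\le(2n)^{2\kappa}\,n_h^{-2\kappa}\log(n_h/\delta)\le Cn^{2\kappa}\log(1/\delta).
\]
In each case the hypothesis on $N$ suffices. Assume from now on that $\ecal$ holds.

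\emph{The induction.} We claim that the clusters are always the leaf sets of disjoint pendant subtrees of $\tcal^+$, built with the correct topology. This holds at the start. Suppose it holds at a step with at least four clusters. Shrinking each cluster to a leaf yields a \emph{reduced tree}. Call its internal vertices \emph{open}, and call the other internal vertices of $\tcal^+$ \emph{closed}. It is enough to show that the next pair joined is a cherry of the reduced tree. Let $v$ be an open vertex of smallest age $h$.

Consider an internal vertex $u$ of age less than $h$. It is closed. When it was closed, two of the three directions at $u$ held the merged clusters, and the third contained all vertices still open. If the third direction led to a child of $u$, then $v$ would be younger than $u$, which is false. So $u$ was closed by merging the clades of its two children. By induction on age, each $L_z$ with $z\in\fcal_h$ has therefore been a cluster, carrying the vector $\beta_z$.

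This has two consequences. First, each current $\nu_A$ is a convex combination of the $\beta_z$ with $z\in\fcal_h$ and $L_z\subseteq A$. By bilinearity, \eqref{eq:good} holds for $f=\nu_{A_1}-\nu_{A_4}$ and $f'=\nu_{A_2}-\nu_{A_3}$, for any four distinct clusters. Second, the clades of the two children of $v$ are still clusters, because they can only be merged at $v$.

\emph{The scores.} Take $f,f'$ as just described, and an edge $e$ of $T^+$. If one side of $e$ lies inside a single cluster, then $f$ or $f'$ vanishes on that side, and $f_ef'_e=0$ because both are contrasts. Otherwise each cluster lies entirely on one side of $e$, and
\[
f_ef'_e=\begin{cases}+1&\text{if $e$ separates $A_1,A_2$ from $A_3,A_4$},\\ -1&\text{if $e$ separates $A_1,A_3$ from $A_2,A_4$},\\ 0&\text{otherwise}.\end{cases}
\]
Let $A_1,A_2$ be the clades of the children of $v$. For every choice of $A_3,A_4$, the edge above $v$ gives $+1$ and no edge gives $-1$. By~\eqref{eq:signal} and~\eqref{eq:good}, this pair scores at least $\frac23c_1G(-h)^2$.

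Now let $A_1,A_2$ be a pair that is not a cherry of the reduced tree. The path between them has at least two internal vertices. Choose $A_3$ and $A_4$ branching off at two different ones. Then no edge gives $+1$, so the pair scores at most $\frac13c_1G(-h)^2$. The highest score is therefore attained only by cherries, which completes the induction.
\end{prevproof}

\subsection{Non-recoverability}

We first prove the lower bound for a model without transfers in which substitutions occur at the increased rate $\gamma$. We then show that LGT can imitate this model.

Consider a CFN process on a rooted binary tree, with correlation in $[0,1)$ across each edge. For a vertex $z$ with a uniform state, put
\[
X_z=\E[\sigma_z\,|\,\text{the leaves below }z],\qquad I_z=\E X_z^2 .
\]

\begin{lemma}[Information about a quartet]\label{lem:quartet}\hfill
\begin{enumerate}
\item If $z$ has children $z_1,z_2$, with edge correlations $\theta_1,\theta_2$, then $I_z\le y_1+y_2-y_1y_2$, where $y_i=\theta_i^2I_{z_i}$.
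\item Take four disjoint trees with roots $z_1,\dots,z_4$. Draw the four root states from a law $\varrho_0$ or $\varrho_1$ on $\{\pm1\}^4$, and then run the four processes independently. Let $P_0,P_1$ be the resulting laws of all the leaves. If $\varrho_0$ and $\varrho_1$ have the same one-dimensional marginals and $\varrho_0\ge\eta>0$ everywhere, then
\[
\KL(P_1\|P_0)\le\frac{C}{\eta}\sum_{i<j}I_{z_i}I_{z_j}
\]
for an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{prevproof}{Lemma}{lem:quartet}
Let $\E_*$ refer to the law under which the subtrees are independent and have uniform roots. Under it the $X_{z_i}$ are independent and symmetric. Given $\sigma_{z_i}$, the leaves below $z_i$ have density $1+\sigma_{z_i}X_{z_i}$ with respect to their marginal law.

For part 1, put $a=\theta_1X_{z_1}$ and $b=\theta_2X_{z_2}$. The leaves below $z$ have density $1+ab$, and $X_z=(a+b)/(1+ab)$. Averaging over the sign of $b$,
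\[
I_z=\E_*\frac{(a+b)^2}{1+ab}=\E_*\frac{a^2+b^2-2a^2b^2}{1-a^2b^2}\le\E_*\big[a^2+b^2-a^2b^2\big].
\]
After multiplication by $1-a^2b^2$, the last inequality reads $a^2b^2(1-a^2)(1-b^2)\ge0$.

For part 2, $P_l$ has density $\Lambda_l=\sum_\sigma\varrho_l(\sigma)\prod_i(1+\sigma_iX_{z_i})$. The sixteen products are nonnegative and sum to $16$, so $\Lambda_0\ge16\eta$. The marginals agree, so
\[
\Lambda_1-\Lambda_0=\sum_{S\subseteq[4],\,|S|\ge2}d_S\prod_{i\in S}X_{z_i}\qquad\text{with }|d_S|\le2 .
\]
These terms are orthogonal under $\E_*$, and each $I_{z_i}\le1$. The bound now follows from $\KL(P_1\|P_0)\le\E_*[(\Lambda_1-\Lambda_0)^2/\Lambda_0]$.
\end{prevproof}

\begin{lemma}[Lower bound without transfers]\label{lem:cfn}
Consider the CFN process with edge correlation $\theta=e^{-\gamma\tmax}$ on the complete binary tree of depth $d$, whose leaves are labelled in an unknown way. Suppose we observe $N\le c\,\Phi(2^d)$ independent sites, together with their root states. If $d$ is large, then for every estimator there is a labelling whose unrooted topology it finds with probability at most $2/3$.
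\end{lemma}

\begin{prevproof}{Lemma}{lem:cfn}
Let $\kappa<0$ and $m=2^d$. There are $m!/2^{m-1}\ge(m/2e)^m$ topologies. Given the root states, the data take at most $2^{Nm}$ values. So the average success probability is at most $(2e\,2^N/m)^m$, which tends to $0$ if $N\le d/2$.

Now let $\kappa\ge0$, and note that $2\theta^2=2^{-\kappa}$. Let $I_j$ be the value of $I_z$ for a vertex $j$ levels above the leaves. Part 1 of Lemma~\ref{lem:quartet} gives $I_j\le2^{-\kappa j}$. When $\kappa=0$ it gives $I_{j+1}\le I_j-I_j^2/4$, and hence $I_j\le4/(j+4)$.

Fix a labelling $T_0$, and a vertex $u$ that is $j+2$ levels above the leaves. Let $T_u$ be obtained by exchanging the subtrees of two grandchildren of $u$ that are not siblings. This changes the unrooted topology. Reveal $\sigma_u$, which can only increase relative entropy. The joint law of $\sigma_u$, the root state and the leaves not below $u$ is the same under $T_0$ and $T_u$. Given these, the leaves below $u$ are as in part 2 of Lemma~\ref{lem:quartet}: each grandchild has mean $\theta^2\sigma_u$ in both trees, and $\eta=((1-\theta)/2)^6$. The relative entropy of the data under $T_u$ with respect to $T_0$ is therefore at most $CNI_j^2$.

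If $\kappa>0$, let $u$ be the root. The relative entropy is at most $CN2^{-2\kappa d}$. For $c$ small, Pinsker's inequality bounds the total variation distance by $1/3$, and the claim follows.

If $\kappa=0$, let $j=\lfloor d/2\rfloor$ and choose $u$ uniformly among the $2^{d-j-2}$ vertices of its level. The trees $T_u$ have distinct topologies. By Fano's inequality the success probability is at most
\[
\frac{CN/j^2+\ln2}{(d-j-2)\ln2},
\]
which is at most $2/3$ when $N\le cd^3$ and $d$ is large.
\end{prevproof}

Now let $T_s$ be the complete binary tree of depth $\ell+d$, with $\ell\ge1$ and all edges of duration $\tmax$. Fix a vertex $v$ at depth $\ell$, and call the lineages below it \emph{inside}. Let $P$ be the law of the whole history of one site, under the assumptions of Theorem~\ref{thm:lower}. Let $P'$ agree with $P$ until the time of $v$. After that time, under $P'$, inside lineages receive no transfers and flip independently at rate $\gamma/2$, while outside lineages choose their donors uniformly among outside lineages.

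\begin{lemma}[Decoupling]\label{lem:decouple}
We have $\KL(P\|P')\le Cd\,2^de^{-c\ell}$.
\end{lemma}

\begin{prevproof}{Lemma}{lem:decouple}
Let $m(t)$ be the mean state of all lineages in $\xcal_t$. Under $P$, lineage $x$ flips at rate $r_x=(\gamma-\lambda\sigma_xm)/2\le\gamma$. It follows that $m$ has drift $-\mu m$ and jumps of size $2/|\xcal_t|$. Speciations do not change $m$, since all lineages split at once. Thus
\[
\frac{d}{dt}\E m^2\le-2\mu\,\E m^2+\frac{4\gamma}{|\xcal_t|}.
\]
At time $s$ after the root there are at least $2^{s/\tmax}$ lineages. So at all times after that of $v$,
\begin{equation}\label{eq:mean}
\E m(t)^2\le Ce^{-c\ell}.
\end{equation}

After the time of $v$, the flip rates under $P'$ are $r'_x=\gamma/2$ inside and $r'_x=(\gamma-\lambda\sigma_xm_{\mathrm{out}})/2$ outside, where $m_{\mathrm{out}}$ is the mean outside state. All these rates are at least $\mu/2$. The relative entropy formula for jump processes gives
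\[
\KL(P\|P')=\E\int\sum_x\Big(r_x\ln\frac{r_x}{r'_x}-r_x+r_x'\Big)dt\le\frac2\mu\,\E\int\sum_x(r_x-r'_x)^2\,dt ,
\]
where the integral runs over an interval of length $d\tmax$. There are at most $2^d$ inside lineages, and each has $|r_x-r'_x|=\lambda|m|/2$. They form a fraction $2^{-\ell}$ of all lineages, so $|m-m_{\mathrm{out}}|\le2^{1-\ell}$. Each of the at most $2^{\ell+d}$ outside lineages therefore has $|r_x-r_x'|\le\lambda2^{-\ell}$. Together with~\eqref{eq:mean}, this proves the lemma.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:lower}
In the tree above, fix the labels of the outside leaves and let those of the inside leaves be unknown. Under $P'$ the inside is the process of Lemma~\ref{lem:cfn}, with root state $\sigma_v$. Given $\sigma_v$, the outside is independent of the inside, and its law does not involve the unknown labels. It can therefore be simulated by an estimator that knows $\sigma_v$.

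Hence, if $N\le c\,\Phi(2^d)$, every estimator has success probability at most $2/3$ under $P'$ for some labelling. By Lemma~\ref{lem:decouple} and Pinsker's inequality, its success probability under $P$ for that labelling is at most
\[
\frac23+\big(CNd\,2^de^{-c\ell}\big)^{1/2}.
\]
For part 1, take $n=2^d$, declare all outside leaves to be ghosts, and choose $\ell$ large. For part 2, take $n=2^{\ell+d}$ and $d=\lfloor\alpha_0\log_2n\rfloor$. If the constant $\alpha_0>0$ is small enough, then $\Phi(2^d)\,d\,2^de^{-c\ell}\to0$. Finally, $\Phi(2^d)$ is of order $\Phi(n)$ when $\kappa\le0$, and of order $n^{2\kappa\alpha_0}$ when $\kappa>0$.
\end{prevproof}

\section{Highways of LGT and incomplete lineage sorting}\label{sec:highways}

In this section we add, one at a time, two further sources of discordance. The algorithms are unchanged.

\subsection{Highways}

A highway is a pair of lineages that exchange unusually many genes~\cite{BHR05}. As in~\cite{RS12}, we treat highway events as deterministic. We do not limit the number of highways.

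\begin{theorem}[Highways of LGT]\label{thm:highways}
Consider the Bounded-rates model with $\kappa<0$. Suppose each gene undergoes at most $B$ additional transfers, with prescribed times, donors and recipients. Suppose that each edge of $T^+$ receives at most $\eta N$ of these transfers in total. For every $B$ there is $\eta>0$ such that Theorem~\ref{thm:main} remains valid. The constants may depend on $B$.
\end{theorem}

\begin{prevproof}{Theorem}{thm:highways}
Add the prescribed jumps to~\eqref{eq:sde} as a separate term. States still have law $\varpi$, and the $U_e$ have the same properties as before, except that now $|U_e|\le(3+2B)\pmax G_e$. For a site of gene $i$ we get $F_f=F_f^0+J_f$, where $F^0_f$ is the right-hand side of~\eqref{eq:F} and
\[
|J_f|\le2\pmax\,j_i(f),\qquad j_i(f):=\sum_en_{i,e}|f_e|G_e\le B\sqrt{V(f)} .
\]
Here $n_{i,e}$ counts the additional transfers of gene $i$ into $e$. The bound~\eqref{eq:mgf} holds for $F_f^0$, so $F_f$ still has sub-Gaussian norm at most $C\sqrt{V(f)}$. Thus $f^\top\widehat Kf'$ concentrates around its mean as in Lemma~\ref{lem:conc}.

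It remains to bound the shift in that mean. For disjoint supports we have $\E F^0_fF^0_{f'}=p^2\sum_ew_ef_ef'_e$, and
\[
\big|\E F_fF_{f'}-\E F^0_fF^0_{f'}\big|\le C\Big(j_i(f)\sqrt{V(f')}+j_i(f')\sqrt{V(f)}\Big).
\]
Let $\eta_e=N^{-1}\sum_in_{i,e}$. Then $\eta_e\le\eta$ and $\sum_e\eta_e\le B$. By Cauchy--Schwarz,
\[
\frac1N\sum_ij_i(f)=\sum_e\eta_e|f_e|G_e\le\sqrt{\eta B\,V(f)} .
\]
So the mean shifts by at most $C\sqrt{\eta\,V(f)V(f')}$. Since $\Psi=1$, Lemma~\ref{lem:var} shows that for small $\eta$ this is at most half the tolerance in~\eqref{eq:good}. The rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{prevproof}

\subsection{Incomplete lineage sorting}

We use the two-step model from simulation studies such as~\cite{DVMW15}. The tree produced by Definition~\ref{def:lgt} is now called the locus tree. One copy of the gene is taken from each species, and the multispecies coalescent is run inside the locus tree. Two copies in the same branch coalesce at a rate $\zeta$ that may depend on their location in $T_s$, and is constant above the root. Sites evolve on the resulting genealogy.

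\begin{theorem}[Incomplete lineage sorting]\label{thm:ils}
If $0<\underline\zeta\le\zeta\le\overline\zeta<\infty$, then Theorems~\ref{thm:main} and~\ref{thm:general} hold in this model. The constants may depend on $\underline\zeta$ and $\overline\zeta$.
\end{theorem}

\begin{prevproof}{Theorem}{thm:ils}
Our proofs use only the independence of genes and the joint law of one site across the species. Give each lineage a vector of allele frequencies. Let it follow the neutral Wright--Fisher diffusion with mutation matrix $Q$ and resampling rate $\zeta$, stationary at the root. Copy the vector at speciations and at transfers. At each leaf, draw a state independently from its vector. By the moment duality between this diffusion and the coalescent~\cite{Eth11}, applied given the locus tree, the leaf states have the required law.

Let $Z_x(t)$ now be the mean of $\varphi$ under the frequencies of lineage $x$, and let $v_x(t)$ be its variance. Then $|Z_x|\le\pmax$ and~\eqref{eq:sde} holds. The $M_e$ are orthogonal, with bounded jumps that never coincide. The first sum in $q_e$ is replaced by $\zeta v_e\le\overline\zeta\,\pmax^2$.

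Let $W$ be the time to coalescence of two copies drawn from lineage $x$. It stochastically dominates an exponential variable of rate $\overline\zeta$, so
\[
\E v_x=1-\E Z_x^2=1-\E e^{-2\mu W}\ge\frac{2\mu}{2\mu+\overline\zeta}.
\]
Hence Lemma~\ref{lem:decomp} holds with the factor $2\mu$ in~\eqref{eq:Ue} replaced by $2\mu\underline\zeta/(2\mu+\overline\zeta)$. Given the frequencies, the $Y_a$ are independent and bounded, with means $pZ_a$. So Lemma~\ref{lem:conc} and Theorem~\ref{thm:main} follow as before.

For Theorem~\ref{thm:general}, equation~\eqref{eq:hamming} still holds, and for $a\ne b$
\[
\E\big(\varphi(\sigma_a)-\varphi(\sigma_b)\big)^2=\E(Z_a-Z_b)^2+\E v_a+\E v_b .
\]
The same is true for each $\varphi_j$. The last two terms only lengthen pendant edges.
\end{prevproof}

\section{Gene length and the molecular clock}\label{sec:length}

\subsection{Longer genes}

The sites of one gene share their transfers, so a long gene can reveal where transfers occurred. Theorem~\ref{thm:lower} does not exclude a gain from this. The next result limits the gain. Let
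\[
\kappa'=\frac{(\lambda+2\mu)\tmax}{\ln2}-1 ,
\]
which is positive exactly when $\lambda>2\lambda_c$.

\begin{theorem}[Genes of any length]\label{thm:length}
Consider the CFN model with $p=1$, uniform donors and $\lambda(t)\equiv\lambda$. Let $\kappa'>0$ and let $n\ge4$ be a power of $2$. If $\sum_ik_i\le cn^{2\kappa'}$, then every estimator fails with probability at least $1/4$ on some phylogeny of the Bounded-rates model.
\end{theorem}
Thus, for genes of any length $n^{o(1)}$, the transfer rate at which polynomially many genes become necessary lies between $\lambda_c$ and $2\lambda_c$.

\medskip
\begin{prevproof}{Theorem}{thm:length}
Use the tree of Lemma~\ref{lem:decouple} with $n=2^d$, where all outside leaves are ghosts. Consider a gene with $k$ sites. For a nonempty $S\subseteq[k]$, the product of the sites in $S$ evolves like one site with $\mu$ replaced by $|S|\mu$. By~\eqref{eq:mean}, its mean $m_S(t)$ over all lineages tends to $0$ in $L^2$ as $\ell\to\infty$, uniformly after the time of $v$.

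Given the past, the sequence of a random donor is within total variation distance $\sum_S|m_S(t)|$ of uniform. The expected number of transfers into the inside does not depend on $\ell$. Coupling these transfers one at a time, we see that as $\ell\to\infty$ the law of the data converges to that of a model in which each transfer installs an independent uniform sequence.

In this limit, each edge is independently \emph{cut}, that is, hit by a transfer, with probability $1-e^{-\lambda\tmax}$. Given the cuts, the sites are independent CFN processes, with correlation $0$ on cut edges and $e^{-\mu\tmax}$ on the others.

Compare the labellings $T_0$ and $T_u$ from the proof of Lemma~\ref{lem:cfn}, with $u=v$. Reveal the cuts, matching the six top edges of the two trees arbitrarily. The state at $v$ is not revealed, so the four grandchildren $z_1,\dots,z_4$ have uniform marginals. Part 2 of Lemma~\ref{lem:quartet} applies to each site, with $\eta=((1-e^{-\mu\tmax})/2)^6$. The four quantities $I_{z_i}$ are independent functions of the cuts. By part 1, each has mean at most
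\[
\big(2e^{-(\lambda+2\mu)\tmax}\big)^{d-2}=2^{-\kappa'(d-2)} .
\]
So the relative entropy of all the data is at most $Cn^{-2\kappa'}\sum_ik_i$. For small $c$ the total variation distance is at most $1/3$ in the limit, and hence less than $1/2$ for large $\ell$.
\end{prevproof}

\subsection{The role of the clock}

Without transfers, the law of a CFN site determines the tree whatever the branch-specific substitution rates. With transfers this is false.

\begin{theorem}[Non-identifiability without a clock]\label{thm:clock}
Consider the CFN model with uniform donors, and allow the substitution rate to depend on the location in $T_s$. There are three phylogenies on four species, without ghosts and with three different unrooted topologies, that give the same law to a site. The transfer rate is a step function of time, and can be taken arbitrarily small.
\end{theorem}

\begin{prevproof}{Theorem}{thm:clock}
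Take the rooted tree $((1,4),(2,3))$, with both cherries formed at the same time. Write $K_{xy}=\E\sigma_x\sigma_y$. There are no transfers before that time. Choose the rates on the two root edges so that at that time $K_{14}=K_{23}=1$ and the other four correlations equal $\rho\in[1/2,1)$.

Next comes an epoch of length $1$, with transfer rate $\lambda$ and with relaxation rates $\mu_1<\mu_2=\mu_3<\mu_4$. During this epoch, for $x\ne y$,
\[
K_{xy}'=-(\mu_x+\mu_y+2\lambda)K_{xy}+\lambda(m_x+m_y),\qquad m_x=\frac14\sum_zK_{xz}.
\]
Let $\Theta(\lambda,\rho)=\ln\big(K_{14}K_{23}/(K_{12}K_{34})\big)$ at the end of the epoch. It is smooth in $\lambda\ge0$ and $\rho\in[1/2,1]$, and $\Theta(0,\rho)=-2\ln\rho$.

At $\lambda=0$ and $\rho=1$ we have $K_{xy}=\psi_x\psi_y$, where $\psi_x=e^{-\mu_xs}$ and $s$ is the time since the epoch began. At this point the $\lambda$-derivative of the final value of $\ln K_{xy}$ is
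\[
-2+\frac14\int_0^1\Big[\frac2{\psi_x\psi_y}-\frac{\psi_x}{\psi_y}-\frac{\psi_y}{\psi_x}+\Big(\frac1{\psi_x}+\frac1{\psi_y}\Big)\sum_z\psi_z\Big]ds .
\]
The constant and the last term cancel in $\Theta$. Writing $\chi_x=1/\psi_x$, we obtain
\begin{align*}
\partial_\lambda\Theta(0,1)=\frac14\int_0^1\Big[&2(\chi_1-\chi_2)(\chi_4-\chi_2)-(\psi_1-\psi_2)(\chi_4-\chi_2)\\
&-(\chi_1-\chi_2)(\psi_4-\psi_2)\Big]ds .
\end{align*}
Since $\psi_1>\psi_2>\psi_4$, each of the three terms is negative. So for small $\lambda>0$ we have $\Theta(\lambda,1)<0<\Theta(\lambda,1/2)$, and some $\rho\in(1/2,1)$ gives $\Theta(\lambda,\rho)=0$.

Lineages $2$ and $3$ are exchangeable, so $K_{12}=K_{13}$ and $K_{24}=K_{34}$. Together with $\Theta=0$, this means that $K_{xy}=b_xb_y$ for all $x\ne y$, where
\[
b_2=b_3=\sqrt{K_{23}},\qquad b_1=K_{12}/b_2,\qquad b_4=K_{24}/b_2 .
\]
Finish with an epoch without transfers, whose substitution rates multiply each $b_x$ down to a common value. All six correlations are now equal, and all odd moments vanish. The law of the site is therefore invariant under permutations of the leaves. Relabelling the tree gives the other two topologies.
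\end{prevproof}

\begin{remark}[Exact gene distances]
The obstruction comes from the saturation of sites. Replace $\varphi(\sigma)$ by a Brownian motion whose variance rate is the local substitution rate. The proof of~\eqref{eq:decomp} goes through with $\mu=0$, and gives uncorrelated $U_e$ of positive variance. Now $\E(Z_a-Z_b)^2$ is the mean distance between $a$ and $b$ in the gene tree. So the mean of exactly known gene distances is a tree metric on $\tcal^+$ at every transfer rate, with no clock.
\end{remark}

\section{Discussion}

Under random LGT with a clock, the species phylogeny can be read directly from sequences at any transfer rate. In the worst case, and for single-site genes, a transfer costs exactly as much as a randomizing substitution: the order of the data requirement depends on the two rates only through their sum. Galtier and Daubin~\cite{GD08} suggested that the difficulty of the problem is governed by the ratio of transfer to diversification, and our threshold is a precise statement of this kind. We leave the following questions open.
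\begin{itemize}
\item For $\kappa>0$, our matching lower bound uses ghosts. Without them we prove only that some power of $n$ is needed. Is the exponent still $2\kappa$?

\item For genes with more than one site, the critical rate lies between $\lambda_c$ and $2\lambda_c$. Does it approach $2\lambda_c$ as genes get longer? For larger alphabets, nonlinear methods may also improve on $\lambda_c$.

\item Our cancellation requires transfer rates and donor distributions that do not depend on the recipient. Sakoparnig, Field and van Nimwegen~\cite{SFN21} argue that rates vary widely between pairs of bacterial strains, and that whole-genome trees then reflect those rates. Which recipient-dependent models, such as the preferential LGT of~\cite{RS12}, remain identifiable from short genes?

\item The counterexample of Theorem~\ref{thm:clock} has an internal branch that is short relative to the transfer rate. If branch lengths are bounded below and all rates are small, do $O(\log n)$ sites suffice without a clock?

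\item We recover the unrooted topology. Can the root, the speciation times and the transfer rate also be estimated from short genes, extending the three-species results of~\cite{KLW26}?
\end{itemize}

\end{document}
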